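\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\alc}{\mathrm{alc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\OO}{\mathcal{O}}

\title{Geometric transitions with Spin(7) holonomy via a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
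Lehmann showed that two families of Spin(7) holonomy metrics with principal orbit $N(1,-1)$, closing on $S^5$ and on $\CP$, pass from asymptotically locally conical to incomplete metrics through a single asymptotically conical metric. We give a short and elementary proof. The main observation is that the underlying 3-dimensional dynamical system is the gradient flow of an explicit function. The proof also gives explicit bounds for the two transition parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

The first complete metric with holonomy Spin(7), found by Bryant--Salamon \cite{BS}, has cohomogeneity one and is \emph{asymptotically conical} (AC). Cveti\v{c}--Gibbons--L\"u--Pope \cite{CGLP1} later found \emph{asymptotically locally conical} (ALC) examples, whose ends approach a circle bundle with fibres of constant length over a $\mathrm{G}_2$-cone. Their numerical work \cite{CGLP2} suggested that such metrics come in 1-parameter families with a common pattern: the metrics are ALC below a critical parameter, AC at that parameter, and incomplete above it. Families of this kind were constructed by Bazaikin \cite{Baz} and, for holonomy $\mathrm{G}_2$, by Foscolo--Haskins--Nordstr\"om \cite{FHN}.

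For the Aloff--Wallach space $N(1,-1)$ two such families were predicted in \cite{CGLP2,GST}. They are of particular interest because their AC members live on different manifolds but share an asymptotic cone, as in the conifold transition. Reidegeld \cite{Rei} constructed both families near their singular orbits, and Lehmann \cite{Leh} determined their global behaviour. The purpose of this article is to give a simpler proof of Lehmann's two main theorems, which we now state.

Let $M_{S^5}=\SU(3)\times_{\SU(2)}\mathfrak{su}(2)$, a rank 3 bundle over $S^5$, and let $M_{\CP}$ be the universal quotient bundle of $\CP$. Both carry a cohomogeneity one action of $\SU(3)\times\U(1)$, with principal orbits $N(1,-1)$ and $N(1,0)\cong N(1,-1)$, respectively. We write $C$ for the Spin(7)-cone over the unique $\SU(3)\times\U(1)$-invariant nearly parallel $\mathrm{G}_2$-structure on $N(1,-1)$.

\begin{thmx}\label{thmA}
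Near $S^5\subset M_{S^5}$ there is a family $\Psi_\mu$, $\mu\in(0,\infty)$, of $\SU(3)\times\U(1)$-invariant metrics with holonomy Spin(7), and there is $\mu_\ac\in(\frac16,4)$ such that
\begin{itemize}
\item for $\mu<\mu_\ac$, $\Psi_\mu$ extends to a complete ALC metric on $M_{S^5}$;
\item for $\mu=\mu_\ac$, it extends to a complete AC metric on $M_{S^5}$ asymptotic to $C$;
\item for $\mu>\mu_\ac$, it is incomplete.
\end{itemize}
\end{thmx}

\begin{thmx}\label{thmB}
Near $\CP\subset M_{\CP}$ there is a family $\Upsilon_\tau$, $\tau\in\mathbb{R}$, of $\SU(3)\times\U(1)$-invariant metrics with holonomy Spin(7), and there is $\tau_\ac\in[-\frac{32}{3},-\frac83]$ such that
\begin{itemize}
\item for $\tau<\tau_\ac$, $\Upsilon_\tau$ extends to a complete ALC metric on $M_{\CP}$;
\item for $\tau=\tau_\ac$, it extends to a complete AC metric on $M_{\CP}$ asymptotic to $C$;
\item for $\tau>\tau_\ac$, it is incomplete.
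\end{itemize}
For every $\tau$ the zero section is a Cayley submanifold. The cohomology class of the 4-form of $\Upsilon_\tau$ is non-zero and independent of $\tau$.
\end{thmx}

Apart from the bounds on $\mu_\ac$ and $\tau_\ac$, these are Theorems A and B of \cite{Leh}. Chi \cite{Chi1,Chi2} has since constructed similar families with other Aloff--Wallach spaces as principal orbits. His method of trapping the AC solution between two invariant regions is close in spirit to our Section \ref{sec-barriers}, although the regions are different.

\subsection*{Strategy to prove Theorems \ref{thmA} and \ref{thmB} and relation to a gradient flow}

Like \cite{Leh}, we start from Reidegeld's local solutions. From \cite{Leh} we take the coordinates $(X,Y,Z)$ and the cube in which the solutions move, the ordering of solutions and its use to show uniqueness of the AC parameter, and the plan of finding that parameter by connectedness. We prove what we need of this in a few lines, and quote no lemma of \cite{Leh}. The three substantial steps of that paper are replaced as follows.

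\emph{Convergence of flow lines.} In \cite{Leh} this is obtained by following the signs of $(X',Y',Z')$ through eight chambers, treating a possible oscillation of $Z$ separately, and identifying stable manifolds at the vertices of the cube. We observe that the system is a gradient flow, see \eqref{gradient}, so that convergence is immediate. Potentials of this shape are known in population dynamics and for neural networks from work of MacArthur \cite{Mac} and Cohen--Grossberg \cite{CG}. As far as we know, it has not been noticed that the Spin(7)-equations have one.

\emph{The geometry of the ends.} In \cite{Leh} the AC ends are constructed from a singular initial value problem at infinity, with a non-resonance condition checked on numerical eigenvalues, and are then matched with a stable manifold. The ALC ends are treated by a comparison argument and centre manifold theory. Here the potential gives exponential convergence, and one direct integration handles both kinds of end. (We do not compute the optimal AC decay rates, which \cite{Leh} does; they are not part of Theorems \ref{thmA} and \ref{thmB}.)

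\emph{Existence of ALC and of incomplete members.} In \cite{Leh} this comes from studying the limiting flow lines at the ends of the parameter intervals. We use explicit barriers instead, all planes except for one parabolic cylinder. This is the source of the bounds on $\mu_\ac$ and $\tau_\ac$.

\section{Preliminaries}

\subsection{Spin(7)-structures with principal orbit $N(1,-1)$}

We use the normalisations of \cite{Leh}. Let $N=N(1,-1)$ be the quotient of $\SU(3)$ by the circle generated by $E_8=\mathrm{diag}(i,-i,0)$. With $\epsilon_{jk}$ the elementary matrices, let $(E_1,E_2)$, $(E_3,E_4)$, $(E_5,E_6)$ be the pairs $(\epsilon_{jk}-\epsilon_{kj},\,i\epsilon_{jk}+i\epsilon_{kj})$ for $jk=12,13,23$, and let $E_7=\mathrm{diag}(-\frac i2,-\frac i2,i)$. Write $e_1,\dots,e_8$ for the dual basis and $e_{jk}=e_j\wedge e_k$, and so on. The extra $\U(1)$ acts on the right and is generated by $E_7$. It makes $N$ a circle bundle over the flag manifold $F_3$.

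The unit sphere bundle of $M_{S^5}$ is $N$, since $E_8\in\mathfrak{su}(2)$ has the above circle as stabiliser. The extra $\U(1)$ commutes with $\SU(2)$ and so acts on $M_{S^5}$. The unit sphere bundle of $M_{\CP}$ consists of pairs of a line in $\mathbb{C}^3$ and a unit vector orthogonal to it. Taking the second coordinate axis and the third basis vector as base point identifies it with $N$ as well, and the extra $\U(1)$ acts by scalars on the fibres. The circle defining $N(1,0)$ is conjugate to the one defining $N$.

For positive functions $a,b,c,f$ of $t$ put
\[
\omega=a^2e_{12}+b^2e_{43}+c^2e_{56},\qquad
\Omega=-abc\,(e_1+ie_2)\wedge(e_4+ie_3)\wedge(e_5+ie_6).
\]
Then
\begin{equation}\label{psi}
\psi=dt\wedge(f\,\omega\wedge e_7-\mathrm{Im}\,\Omega)+f\,\mathrm{Re}\,\Omega\wedge e_7+\tfrac12\omega^2
\end{equation}
is an $\SU(3)\times\U(1)$-invariant Spin(7)-structure with metric
\[
g=dt^2+a^2(e_1^2+e_2^2)+b^2(e_3^2+e_4^2)+c^2(e_5^2+e_6^2)+f^2e_7^2 .
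\]
By \cite{CGLP2} and \cite[Theorem 4.4]{Rei}, it is torsion-free exactly when
\begin{equation}\label{ode}
\begin{aligned}
\frac{\dot a}{a}&=\frac{b^2+c^2-a^2}{abc}, &
\frac{\dot b}{b}&=\frac{c^2+a^2-b^2}{abc}-\frac{f}{b^2},\\
\frac{\dot c}{c}&=\frac{a^2+b^2-c^2}{abc}+\frac{f}{c^2}, &\qquad
\frac{\dot f}{f}&=\frac{f}{b^2}-\frac{f}{c^2},
\end{aligned}
\end{equation}
and up to discrete symmetries every invariant torsion-free structure has this form.

\subsection{Asymptotic geometries}

A positive solution of \eqref{ode} which is linear in $t$ is a cone over an invariant nearly parallel $\mathrm{G}_2$-structure, and hence is $C$. (Remark \ref{rem-unique} confirms that there is only one.) For $a=b=c=1$ the pair $(\omega,\Omega)$ is the homogeneous nearly K\"ahler structure on $F_3$. Thus \eqref{psi} with coefficients $(t,t,t,\ell)$, $\ell>0$, is the standard Spin(7)-structure on a circle bundle with fibres of constant length over the $\mathrm{G}_2$-cone over $F_3$.

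\begin{definition}
Let $\bar\psi$ be the 4-form of $C$, or the 4-form with coefficients $(t,t,t,\ell)$. We say that $\psi$ is \emph{AC}, respectively \emph{ALC}, if for some $\gamma>0$ and all $j\ge0$
\begin{equation}\label{decay}
|\nabla^j(\psi-\bar\psi)|=\OO(t^{-\gamma-j})\qquad\text{as } t\to\infty,
\end{equation}
where the norm and the connection are those of $\bar\psi$.
\end{definition}

\section{The Spin(7)-equations as a gradient flow}

\subsection{The dynamical system on the cube}

Following \cite{Leh}, set
\[
X=\frac{a^2}{c^2},\qquad Y=\frac{b^2}{c^2},\qquad Z=\frac{abf}{c^3},\qquad dt=\frac{ab}{c}\,ds=a\sqrt Y\,ds .
\]
A prime denotes $d/ds$. We abbreviate $z=Z/Y=af/(bc)$. Then \eqref{ode} reads
\begin{equation}\label{logs}
\frac{a'}{a}=1-X+Y,\qquad \frac{b'}{b}=1+X-Y-z,\qquad \frac{c'}{c}=X+Y+Z-1,\qquad \frac{f'}{f}=z-Z,
\end{equation}
and therefore $p=(X,Y,Z)$ satisfies
\begin{equation}\label{system}
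\begin{aligned}
X'&=2X(2-2X-Z),\\
Y'&=4Y(1-Y)-2Z(1+Y),\\
Z'&=Z(5-3X-3Y-4Z).
\end{aligned}
\end{equation}
Conversely, a positive solution of \eqref{system} gives a positive solution of \eqref{ode} after integrating the equations for $a$ and $t$. Let $\W=(0,1)\times(0,1)\times(0,\frac54)$.

\begin{lemma}\label{lem-cube}
A flow line can leave $\W$ only through the face $Y=0$. It does so at a point with $X,Z>0$, and transversally.
\end{lemma}

\begin{proof}
The planes $X=0$ and $Z=0$ are invariant, so they are not reached in finite time. On the faces $X=1$, $Y=1$ and $Z=\frac54$ we have $X'=-2Z$, $Y'=-4Z$ and $Z'=-3Z(X+Y)$, respectively, and these are negative. On $Y=0$ we have $Y'=-2Z<0$.
\end{proof}

\subsection{The potential}

Define
\[
h(Y)=\frac{2Y(1-Y)}{1+Y},\qquad
\Phi=2X-X^2+\int_0^Y h(y)\,dy+\tfrac53Z-\tfrac23Z^2-(X+Y)Z .
\]
The partial derivatives are $\Phi_X=2-2X-Z$, $\Phi_Y=h(Y)-Z$ and $\Phi_Z=\frac13(5-3X-3Y-4Z)$. Hence \eqref{system} is
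\begin{equation}\label{gradient}
X'=2X\,\Phi_X,\qquad Y'=2(1+Y)\,\Phi_Y,\qquad Z'=3Z\,\Phi_Z .
\end{equation}
This is the gradient flow of $\Phi$ for a diagonal metric on $\W$. In particular
\begin{equation}\label{monotone}
\Phi'=2X\Phi_X^2+2(1+Y)\Phi_Y^2+3Z\Phi_Z^2
\end{equation}
is non-negative on $\overline\W$ and vanishes there only at fixed points.

The fixed points in $\overline\W$ with $Z=0$ are the four vertices of that face. One of them is
\[
p_\alc=(1,1,0).
\]
At a fixed point in $\overline\W$ with $Z>0$ we have $Z=h(Y)<\frac12$ and $3X=5-3Y-4Z>0$, so $d\Phi=0$. The equations $d\Phi=0$ are equivalent to
\begin{equation}\label{critical}
X=1-\tfrac12Z,\qquad Z=\tfrac15(4-6Y),\qquad Y^2-3Y+1=0 .
\end{equation}
They have exactly one positive solution $p_c=(X_c,Y_c,Z_c)$, with $Y_c=\frac12(3-\sqrt5)\in(\frac13,\frac25)$. These bounds on $Y_c$, together with $z_c=Z_c/Y_c=2(1-Y_c)/(1+Y_c)$ and $dh/dY=4/(1+Y)^2-2$, give
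\begin{equation}\label{pc}
X_c>\tfrac34,\qquad 1-Y_c<z_c<1,\qquad k:=\frac{dh}{dY}(Y_c)>0 .
\end{equation}

\begin{remark}\label{rem-unique}
A positive linear solution of \eqref{ode} has constant positive $(X,Y,Z)$, which must be $p_c$. This fixes the ratios of its slopes, and \eqref{ode} then fixes the slopes. So there is at most one such solution.
\end{remark}

\begin{proposition}\label{prop-conv}
A flow line which stays in $\W$ for all large $s$ converges to $p_\alc$ or to $p_c$, exponentially fast in $s$.
\end{proposition}

\begin{proof}
We use LaSalle's argument. The limit set is compact, connected and invariant, and $\Phi$ is constant on it by monotonicity. By \eqref{monotone} it consists of fixed points. There are only five of these, so the flow line converges to one of them. At the three vertices other than $p_\alc$ we would have $Z'/Z\to5-3X-3Y\ge2$, which is incompatible with $Z\to0$.

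The linearisation at $p_\alc$ is triangular with eigenvalues $-4,-4,-1$. So $p_\alc$ is a sink and convergence to it is exponential.

At $p_c$ we use the simplest case of \L{}ojasiewicz's argument. The Hessian of $\Phi$ is non-degenerate there:
\[
\det\begin{pmatrix}-2&0&-1\\0&k&-1\\-1&-1&-\frac43\end{pmatrix}=2+\tfrac53k>0 .
\]
Put $E=\Phi(p_c)-\Phi(p(s))\ge0$. Near $p_c$ the quantities $|p-p_c|^2$, $|d\Phi|^2$, $|p'|^2$ and $-E'$ are comparable, and $E=\OO(|p-p_c|^2)$. Hence $E'\le-2\delta E$ for some $\delta>0$ and large $s$. By the Cauchy--Schwarz inequality,
\[
\int_s^{s+1}|p'|=\OO\big(E(s)^{1/2}\big)=\OO(e^{-\delta s}).
\]
Summing over consecutive unit intervals gives $|p-p_c|=\OO(e^{-\delta s})$.
\end{proof}

We obtain a partition
\[
\W=\W_\alc\sqcup\W_\ac\sqcup\W_\inc
\]
into the points whose forward flow lines stay in $\W$ and converge to $p_\alc$, stay in $\W$ and converge to $p_c$, or leave $\W$. The set $\W_\alc$ is open because $p_\alc$ is a sink, and $\W_\inc$ is open because flow lines leave transversally.

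\section{Local solutions around the singular orbits}

The following local result is our only input on the existence of solutions. We state it in the normalisation of \cite{Leh}.

\begin{theorem}[Reidegeld {\cite[Theorems 6.1 and 7.1]{Rei}}]\label{thm-local}
For each $\mu>0$ there is a solution $\Psi_\mu$ of \eqref{ode} for small $t>0$ with
\[
a=2t+\OO(t^3),\quad b=1-\tfrac13\mu t+\OO(t^2),\quad c=1+\tfrac13\mu t+\OO(t^2),\quad f=\mu+\OO(t^2),
\]
whose Spin(7)-structure extends smoothly over $S^5\subset M_{S^5}$. For each $\tau\in\mathbb{R}$ there is a solution $\Upsilon_\tau$ with
\begin{align*}
a&=1+\tfrac23t^2-\tfrac{104+\tau}{288}t^4+\OO(t^5), & b&=t-\tfrac{12+\tau}{24}t^3+\OO(t^5),\\
c&=1+\tfrac56t^2-\tfrac{140-\tau}{288}t^4+\OO(t^5), & f&=t+\tfrac{\tau}{12}t^3+\OO(t^5),
\end{align*}
whose Spin(7)-structure extends smoothly over $\CP\subset M_{\CP}$. The solutions depend continuously on $\mu$ and $\tau$, and the metrics have holonomy Spin(7).
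\end{theorem}

For $\Psi_\mu$ these expansions give
\begin{equation}\label{exp-S5}
X=4t^2-\tfrac83\mu t^3+\OO(t^4),\qquad Y=1-\tfrac43\mu t+\OO(t^2),\qquad Z=2\mu t+\OO(t^2),
\end{equation}
and for $\Upsilon_\tau$ they give, up to errors $\OO(t^5)$,
\begin{equation}\label{exp-CP2}
X=1-\tfrac13t^2+\tfrac{40-\tau}{72}t^4,\qquad Y=t^2-\tfrac{32+\tau}{12}t^4,\qquad Z=t^2-\tfrac{56-\tau}{24}t^4 .
\end{equation}
In both cases $p\in\W$ for small $t>0$. So each member of the two families defines a flow line in exactly one of $\W_\alc$, $\W_\ac$, $\W_\inc$.

\section{AC and ALC asymptotics}

We next check that the three sets deserve their names.

\begin{proposition}\label{prop-ends}
Let $w=(a,b,c,f)$ be a positive solution of \eqref{ode} with $p\in\W$ at some time, continued forward as far as possible.
\begin{enumerate}
\item[(i)] If $p\in\W_\inc$, then $f\to\infty$ at a finite value of $t$. The metric is incomplete, and is not an open part of any complete manifold.
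\item[(ii)] If $p\in\W_\ac$ or $p\in\W_\alc$, then $w$ exists for all large $t$, and $\psi$ is AC with cone $C$ or ALC, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The flow line reaches $Y=0$ at a finite value of $s$, with $Z>0$. By \eqref{logs}, $a$ and $c$ have finite positive limits there. Hence $t$ has a finite limit and $f=Zc^2/(a\sqrt Y)\to\infty$. Now $f$ is the length of the Killing field $E_7$, which is a Jacobi field along each $t$-geodesic. In a complete manifold a Jacobi field is bounded on every finite interval.

(ii) By \eqref{logs} we have $0<a'/a<2$, and $Y$ has a positive limit. Since $dt=a\sqrt Y\,ds$, it follows that $t\to\infty$ and $t=\OO(e^{2s})$. By Proposition \ref{prop-conv}, $p$ therefore approaches its limit at a rate $\OO(t^{-\gamma})$ for some $\gamma\in(0,1)$. Consequently
\[
\frac wa=\Big(1,\ \sqrt{Y/X},\ 1/\sqrt X,\ Z/(X\sqrt Y)\Big)=v+\OO(t^{-\gamma})
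\]
for a constant vector $v$. Write \eqref{ode} as $\dot w=R(w)$, where $R$ is homogeneous of degree zero and smooth on $\{a,b,c>0\}$. Then $\dot w=R(v)+\OO(t^{-\gamma})$, and integration gives
\[
u:=w/t=u_\infty+\OO(t^{-\gamma}),\qquad u_\infty=R(v).
\]
The first entry of $u_\infty$ is $\lim\,(1-X+Y)/\sqrt Y>0$. Since $u=(a/t)(w/a)$, the vector $u_\infty$ is a positive multiple of $v$, and so $R(u_\infty)=u_\infty$. If $p\to p_c$, then $tu_\infty$ is a positive linear solution of \eqref{ode}, that is, the cone $C$. If $p\to p_\alc$, then $u_\infty=R(1,1,1,0)=(1,1,1,0)$.

To estimate derivatives, note that $t\dot u=R(u)-u$. If $\chi$ is a smooth function vanishing at $u_\infty$, then $t\partial_t\,\chi(u)$ is again a smooth function of $u$ vanishing at $u_\infty$. By induction $(t\partial_t)^j\chi(u)=\OO(t^{-\gamma})$ for all $j\ge0$. This applies to the entries of $u-u_\infty$. In the ALC case it also applies to
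\[
t\partial_t\log f=u_4\,(u_2^{-2}-u_3^{-2}),
\]
which shows that $f$ tends to some $\ell\in(0,\infty)$. In both cases, if $\bar w$ denotes the coefficients of the model $\bar\psi$, we conclude that
\begin{equation}\label{ratios}
(t\partial_t)^j\,(w_i/\bar w_i-1)=\OO(t^{-\gamma})\qquad\text{for } 1\le i\le4,\ j\ge0 .
\end{equation}

Finally, let $\sigma_1,\dots,\sigma_6$ be the pull-backs of $e_1,\dots,e_6$ by a local section of $\SU(3)\to F_3$. The coframe $dt,\bar a\sigma_1,\bar a\sigma_2,\bar b\sigma_3,\bar b\sigma_4,\bar c\sigma_5,\bar c\sigma_6,\bar fe_7$ is orthonormal for $\bar\psi$. Its structure functions are local functions on $F_3$ multiplied by $t^{-1}$ or $t^{-2}$, because $de_7$ is a form on $F_3$. In this coframe the coefficients of $\psi-\bar\psi$ are polynomials without constant term in the $w_i/\bar w_i-1$. By \eqref{ratios} they are $\OO(t^{-\gamma})$, and each covariant derivative gains a factor $t^{-1}$. This is \eqref{decay}.
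\end{proof}

\section{Analysis of the ODE system}

\subsection{Comparison of solutions}

Write $p\succ\tilde p$ if $X>\tilde X$, $Y>\tilde Y$ and $Z<\tilde Z$. The next lemma is the comparison argument of \cite{Leh}; its first step is an instance of Kamke's principle \cite{Kam}.

\begin{lemma}\label{lem-order}
Let $p\succ\tilde p$ be points of $\W$. If $\tilde p\in\W_\ac$, then $p\in\W_\alc$. If $p\in\W_\ac$, then $\tilde p\in\W_\inc$.
\end{lemma}

\begin{proof}
In the coordinates $(X,Y,-Z)$ the Jacobian of \eqref{system} is bounded on the convex set $\W$ and has non-negative entries off the diagonal. So the entries $d_i$ of $(X-\tilde X,Y-\tilde Y,\tilde Z-Z)$ satisfy $d_i'\ge-Kd_i$, for a constant $K$, as long as they are all non-negative. Hence $p(s)\succ\tilde p(s)$ as long as both flow lines are in $\W$.

They cannot both converge to $p_c$. Indeed, $h$ is increasing near $Y_c$ by \eqref{pc}, so for large $s$ we would have
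\[
\Big(\log\frac{1+Y}{1+\tilde Y}\Big)'=2\big(h(Y)-h(\tilde Y)\big)+2(\tilde Z-Z)>0,
\]
and a positive increasing function does not tend to zero.

If $\tilde p\in\W_\ac$, then $Y>\tilde Y>0$ rules out $p\in\W_\inc$. If $p\in\W_\ac$, then $\tilde Y<Y\to Y_c<1$ rules out $\tilde p\in\W_\alc$.
\end{proof}

\subsection{Barriers}\label{sec-barriers}

It remains to find an ALC member and an incomplete member in each family. Put $U=3X+Y-3$.

\begin{lemma}\label{lem-traps}
The following subsets of $\W$ satisfy $\mathcal A\subset\W_\alc$ and $\mathcal I\subset\W_\inc$:
\[
\mathcal A=\{U>0,\ z<1-Y\},\qquad \mathcal I=\{U<0,\ z>1\}.
\]
\end{lemma}

\begin{proof}
From \eqref{logs} and \eqref{system},
\[
z'=z\big(2(z-1)(1-Y)-U\big),\qquad Y'=2Y\big(2(1-Y)-z(1+Y)\big).
\]
Also $3X'=2(3-Y)(\frac23Y-Z)$ where $U=0$. Substituting, we find
\begin{align*}
U'&=8Y\big(1-z-\tfrac23Y\big) &&\text{where } U=0,\\
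(z+Y)'&=-zU &&\text{where } z=1-Y,\\
z'&=-U &&\text{where } z=1 .
\end{align*}
Suppose a flow line leaves $\mathcal A$ for the first time at a point of $\W$. If $U=0$ there, then $z\le1-Y$ gives $U'>0$, which is impossible. Otherwise $U>0$ and $z+Y=1$, so $(z+Y)'<0$, which is also impossible. The same argument applies to $\mathcal I$, where $U'<0$ on $\{U=0,\ z\ge1\}$ and $z'>0$ on $\{z=1,\ U<0\}$. Thus both sets are preserved while the flow line is in $\W$.

In $\mathcal A$ we have $Y'>0$, so the flow line stays in $\W$. Its limit satisfies $z\le1-Y$, so by \eqref{pc} it is not $p_c$. A flow line staying in $\mathcal I$ forever would have a limit with $z\ge1$, whereas $z<1$ at both $p_\alc$ and $p_c$.
\end{proof}

\begin{proposition}\label{prop-nonempty}
The flow line of $\Upsilon_\tau$ lies in $\W_\alc$ if $\tau<-\frac{32}3$, and in $\W_\inc$ if $\tau>-\frac83$. The flow line of $\Psi_\mu$ lies in $\W_\alc$ if $\mu\le\frac16$, and in $\W_\inc$ if $\mu\ge4$.
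\end{proposition}

\begin{proof}
For $\Upsilon_\tau$ the expansion \eqref{exp-CP2} gives
\[
U=-\tfrac{8+\tau}{8}\,t^4+\OO(t^5),\qquad z=1+\tfrac{8+3\tau}{24}\,t^2+\OO(t^3),\qquad Y=t^2+\OO(t^4).
\]
So the flow line starts in $\mathcal A$ if $\tau<-\frac{32}3$, and in $\mathcal I$ if $\tau>-\frac83$.

Next consider $\Psi_\mu$ with $\mu\ge4$, and suppose that its flow line stays in $\W$. Its limit has $X>\frac34$, so there is a first time at which $X=\frac14$. Until then $X'\ge2X(2-\frac12-\frac54)=\frac12X$. By \eqref{logs}, $f$ is increasing and
\[
(\log bc)'=2X-(\log f)'\le2X\le4X' .
\]
At $t=0$ we have $bc=1$ and $X=0$. Hence, when $X=\frac14$, we have $b^2<bc\le\exp(1)<4$ and $f\ge\mu$. At that time $z=\sqrt X f/b>\mu/4\ge1$ and $U<0$. So the flow line is in $\mathcal I$, a contradiction.

Finally let $\mu\le\frac16$ and put $P=X+3Y+3Z-3$. By \eqref{exp-S5}, $P>0$ for small $t$, and $Z/\sqrt X\to\mu$ as $t\to0$. By \eqref{system},
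\[
\big(\log(Z/\sqrt X)\big)'=-P,\qquad P'=4X(1-X)+12Y(1-Y)+Z(9-11X-15Y-12Z).
\]
The first identity shows that $Z\le\mu\sqrt X<\frac16$ as long as $P\ge0$. At a first zero of $P$ in $\W$ we substitute $1-Y=Z+\frac13X$ in the second identity and get
\[
P'=X\big(8-\tfrac{16}3X-14Z\big)+Z(6-9Z)>0,
\]
which is impossible. So $P>0$ and $Z<\frac16$ throughout, and these force $Y>\frac12>Y_c$. The flow line therefore stays in $\W$ and does not converge to $p_c$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

We treat both families at once. Let $q$ stand for $\mu\in(0,\infty)$ or $\tau\in\mathbb{R}$, and let $p_q(t)$ be the corresponding point of $\W$ for small $t>0$.

The sets of parameters whose flow lines lie in $\W_\alc$ and in $\W_\inc$ are disjoint. They are open, because $\W_\alc$ and $\W_\inc$ are open and $p_q(t)$ is continuous in $q$. They are non-empty by Proposition \ref{prop-nonempty}. As the parameter interval is connected, some parameter $q_\ac$ belongs to neither set, and its flow line lies in $\W_\ac$.

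If $q<\tilde q$, then \eqref{exp-S5} or \eqref{exp-CP2} shows that $p_q(t)\succ p_{\tilde q}(t)$ for small $t$. By Lemma \ref{lem-order}, the flow line lies in $\W_\alc$ for every $q<q_\ac$ and in $\W_\inc$ for every $q>q_\ac$. Proposition \ref{prop-nonempty} now gives the stated bounds on $q_\ac$.

Proposition \ref{prop-ends} turns these three cases into ALC, AC and incomplete metrics. For $q\le q_\ac$ the structure is defined for all $t\ge0$, hence on the whole bundle. It is complete because $t$ is the distance from the compact zero section and is a proper function. The holonomy is Spin(7) by Theorem \ref{thm-local}. This proves Theorem \ref{thmA} and the first part of Theorem \ref{thmB}.

For $\Upsilon_\tau$ we have $(a,b,c,f)=(1,0,1,0)$ at $t=0$. So the metric induced on the zero section is $e_1^2+e_2^2+e_5^2+e_6^2$, and by \eqref{psi} the 4-form restricts to $e_{1256}$, which is a volume form of this metric. Hence $\CP$ is Cayley, and $\int_{\CP}\psi$ is non-zero and independent of $\tau$. Since the domain of $\psi$ retracts onto $\CP$, this integral determines the cohomology class of $\psi$. This completes the proof of Theorem \ref{thmB}. \qed

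\begin{thebibliography}{CGLP02b}

\bibitem[Baz07]{Baz}
Ya.~V. Bazaikin, \emph{On the new examples of complete noncompact Spin(7)-holonomy metrics}, Siberian Math. J. \textbf{48} (2007), 8--25.

\bibitem[BS89]{BS}
R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem[CG83]{CG}
M.~A. Cohen and S.~Grossberg, \emph{Absolute stability of global pattern formation and parallel memory storage by competitive neural networks}, IEEE Trans. Systems Man Cybernet. \textbf{13} (1983), 815--826.

\bibitem[CGLP02a]{CGLP1}
M.~Cveti\v{c}, G.~W. Gibbons, H.~L\"u and C.~N. Pope, \emph{New complete non-compact Spin(7) manifolds}, Nuclear Phys. B \textbf{620} (2002), 29--54.

\bibitem[CGLP02b]{CGLP2}
M.~Cveti\v{c}, G.~W. Gibbons, H.~L\"u and C.~N. Pope, \emph{Cohomogeneity one manifolds of Spin(7) and $\mathrm{G}_2$ holonomy}, Phys. Rev. D \textbf{65} (2002), 106004.

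\bibitem[Chi22]{Chi1}
H.~Chi, \emph{Spin(7) metrics of cohomogeneity one with Aloff--Wallach spaces as principal orbits}, J. Geom. Anal. \textbf{32} (2022); arXiv:2101.09676.

\bibitem[Chi25]{Chi2}
H.~Chi, \emph{Cohomogeneity one Spin(7) metrics with generic Aloff--Wallach spaces as principal orbits}, arXiv:2512.21267.

\bibitem[FHN21]{FHN}
L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Infinitely many new families of complete cohomogeneity one $\mathrm{G}_2$-manifolds: $\mathrm{G}_2$ analogues of the Taub--NUT and Eguchi--Hanson spaces}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1805.02612.

\bibitem[GST03]{GST}
S.~Gukov, J.~Sparks and D.~Tong, \emph{Conifold transitions and five-brane condensation in M-theory on Spin(7) manifolds}, Classical Quantum Gravity \textbf{20} (2003), 665--705.

\bibitem[Kam32]{Kam}
E.~Kamke, \emph{Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen. II}, Acta Math. \textbf{58} (1932), 57--85.

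\bibitem[Leh22]{Leh}
F.~Lehmann, \emph{Geometric transitions with Spin(7) holonomy via a dynamical system}, Comm. Math. Phys. \textbf{394} (2022); arXiv:2012.11758.

\bibitem[Mac70]{Mac}
R.~MacArthur, \emph{Species packing and competitive equilibrium for many species}, Theoret. Population Biol. \textbf{1} (1970), 1--11.

\bibitem[Rei11]{Rei}
F.~Reidegeld, \emph{Exceptional holonomy and Einstein metrics constructed from Aloff--Wallach spaces}, Proc. London Math. Soc. \textbf{102} (2011), no.~6; arXiv:1004.4788.

\end{thebibliography}

\end{document}
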